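\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cal}{\mathcal{C}al}
\newcommand{\X}{X_{(K,\e)}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short construction of $C(K)$ Calkin algebras]{A short construction of Banach spaces with $C(K)$ Calkin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
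\subjclass[2020]{Primary 46B03, 46B25, 46B28}

\begin{abstract}
Motakis, Puglisi and Zisimopoulou proved that if $K$ is a countable compact metric space and $\e>0$, then $C(K)$ is $(1+\e)$-isomorphic, as a Banach algebra, to the Calkin algebra of a $\mathcal{L}_\infty$-space with dual isomorphic to $\ell_1$. We give a short and self-contained proof, which also yields the norm-one projections that their theorem provides when $K$ is a well founded tree. The space is defined in one step. Neither the Argyros-Haydon theorem nor its estimates are assumed, and a space with the scalar-plus-compact property is obtained by taking $K$ to be a point.
\end{abstract}

\maketitle

\section*{Introduction}

For a Banach space $X$ let $\mathcal{L}(X)$ be the algebra of bounded operators on $X$ and $\mathcal{K}(X)$ the ideal of compact operators. The quotient $\Cal(X)=\mathcal{L}(X)/\mathcal{K}(X)$, first studied for Hilbert space by J. W. Calkin \cite{C}, is the Calkin algebra of $X$. One would like to know which unital Banach algebras arise in this way.

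S. A. Argyros and R. G. Haydon \cite{AH} showed that the scalar field does, by bringing the methods of W. T. Gowers and B. Maurey \cite{GM} into the $\mathcal{L}_\infty$-spaces of J. Bourgain and F. Delbaen \cite{BD}. M. Tarbard \cite{T} obtained the convolution algebra $\ell_1(\N_0)$. P. Motakis, D. Puglisi and D. Zisimopoulou \cite{MPZ} then proved the following two theorems, which are the subject of this paper.

\begin{thm}\label{A}
Let $K$ be a non-empty countable compact metric space and $\e>0$. There are a $\mathcal{L}_{\infty,1+\e}$-space $X$, whose dual is $(1+\e)$-isomorphic to $\ell_1$, and an algebra isomorphism $\Phi$ of $\Cal(X)$ onto $C(K)$ with $\|\Phi\|=1$ and $\|\Phi^{-1}\|\leq 1+\e$.
\end{thm}

\begin{thm}\label{B}
Let $\T$ be a well founded tree with one root, in which each non-maximal node has a countably infinite set of immediate successors. For $K=\T$, the space $X$ of Theorem \ref{A} can be chosen to carry norm-one projections $(I_s)_{s\in\T}$ which, together with the compact operators, span a dense subspace of $\mathcal{L}(X)$.
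\end{thm}

The proof in \cite{MPZ} starts from a family of Argyros-Haydon spaces and iterates, by transfinite recursion, the direct sums of \cite{Z}. It relies on the operator theory of both \cite{AH} and \cite{Z}. A second proof is contained in the work of Motakis \cite{M}, which covers all compact metric spaces. There the coordinates of one Bourgain-Delbaen space are labelled by points of $K$, saturation under constraints makes Lipschitz functions act as diagonal operators, and the estimates on rapidly increasing sequences are taken from \cite{AH}. More recently, R. Liu and J. Shen \cite{LS} realized a large class of dual Banach algebras as Calkin algebras, and P. Wang and Z. Zhu \cite{WZ} constructed a reflexive space with one-dimensional Calkin algebra. Neither result covers $C(K)$ for a countably infinite $K$.

Our proof is closest to \cite{M}. From that paper we take the idea of labelling the coordinates by points of $K$, of building each coordinate from others with nearby labels, and of representing functions by diagonal operators. The Bourgain-Delbaen scheme with weights and ages, the splitting of a vector according to the weights of its coordinates, and the plan of Section \ref{operators} come from \cite{AH}. In the language of that paper, we pass from rapidly increasing sequences to exact pairs and then to a dependent sequence. The underlying coding is due to B. Maurey and H. P. Rosenthal \cite{MR}, and its use against operators to \cite{GM}.

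The simplification has two sources. First, we impose the restriction on labels on the whole expansion of a functional in the Bourgain-Delbaen basis. Each coordinate functional then splits exactly into an initial part, a small part, and a part living near one point of $K$ (Lemma \ref{cut}). This identity bounds the basis constant, gives the constant $1+\e$ and the norm-one projections, and reduces the description of an operator to a statement about one point of $K$ at a time. We need no transfinite induction, no sums of spaces and no saturation under constraints on the weights. Second, we only estimate sums of blocks with equal coefficients, and for these a direct induction suffices (Proposition \ref{upper}). It takes the place of the basic inequality and of the auxiliary mixed Tsirelson space, and no $\ell_1$-averages are used. Beyond textbook facts, everything we use is proved below.

There are five sections. The first one fixes notation. In Section \ref{spaces} we define the space and identify its dual. In Section \ref{operators} we show that near each point of $K$ every operator behaves like a scalar. Theorem \ref{A} is deduced in Section \ref{calkin} and Theorem \ref{B} in Section \ref{consequences}.

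\section{Preliminaries}\label{preliminaries}

All spaces are real and $\langle A\rangle$ is the linear span of a set $A$. A separable Banach space is a $\mathcal{L}_{\infty,C}$-space if it is the closure of an increasing union of finite dimensional subspaces, each $C$-isomorphic to some $\ell_\infty^N$.

\subsection{Triangular bases of $\ell_1$}
We use the description of Bourgain-Delbaen spaces given in \cite[Section 3]{AH}. Let $(e_\ga^*)_{\ga\in\N}$ be the unit vector basis of $\ell_1$, let $c_{00}$ be its linear span, and put $\ell_1^N=\langle e_\ga^*:\ga\leq N\rangle$, with $\ell_1^0=\{0\}$. We regard the elements of $\ell_1$ as functionals on $\ell_\infty$, so that $e_\ga^*(x)=x(\ga)$. The space $c_{00}$ always carries the norm $\|\cdot\|_1$. An element of $c_{00}$ is called rational if its coordinates are.

Suppose that $d_\ga^*\in e_\ga^*+\ell_1^{\ga-1}$ for every $\ga\in\N$. Then $(d_\ga^*)_{\ga\leq N}$ is a basis of $\ell_1^N$. Let $P_N^*$ be the projection of $c_{00}$ onto $\ell_1^N$ that annihilates $d_\ga^*$ for $\ga>N$, and assume that $\|P_N^*\|\leq M$ for all $N$. Then there are vectors $d_\ga\in\ell_\infty$ biorthogonal to $(d_\ga^*)_\ga$, and the adjoint of $P_N^*$ is the projection
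\[
P_Nu=\sum_{\ga\leq N}d_\ga^*(u)d_\ga,\qquad u\in\ell_\infty .
\]
Let $X$ be the closed linear span of $(d_\ga)_\ga$ in $\ell_\infty$. As $\|P_N\|\leq M$, this sequence is a Schauder basis of $X$. For $A\subset\N$ we write $X_A=\langle d_\ga:\ga\in A\rangle$, without taking the closure.

\begin{proposition}\label{triangular}
In this situation the following hold.
\begin{enumerate}
\item[(i)] $P_Nu$ is the only element of $X_{[1,N]}$ that agrees with $u$ on $[1,N]$. If $u$ vanishes on $[1,q]$, then $P_Nu\in X_{(q,N]}$.
\item[(ii)] $d_\ga=P_\ga\chi_{\{\ga\}}$, and so $1\leq\|d_\ga\|\leq M$.
\item[(iii)] $X$ is a $\mathcal{L}_{\infty,M}$-space. If $(d_\ga)_\ga$ is shrinking, then $X^*$ is $M$-isomorphic to $\ell_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Two sequences agree on $[1,N]$ exactly when $d_1^*,\ldots,d_N^*$ take the same values on them. This gives (i) and (ii). By (i), restriction to $[1,N]$ is an $M$-isomorphism of $X_{[1,N]}$ onto $\ell_\infty^N$. Testing $b^*\in\ell_1^N$ on $P_N(\sgn b^*)$ we get $\|b^*\|_1/M\leq\|b^*|_X\|\leq\|b^*\|_1$. So $\ell_1$ is $M$-isomorphic to the closed span of $(d_\ga^*)_\ga$ in $X^*$, which is all of $X^*$ if the basis is shrinking.
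\end{proof}

The next lemma is the induction by which Bourgain and Delbaen bound their projections. We shall apply it to other maps as well.

\begin{lemma}\label{absorb}
Let $R$ be a linear map from $c_{00}$ to a normed space, $c\geq0$ and $0<\theta<1$. Suppose that for every $\ga$ there is $b^*\in\ell_1^{\ga-1}$ with $\|b^*\|_1\leq1$ and $\|Re_\ga^*\|\leq c+\theta\|Rb^*\|$. Then $\|R\|\leq c/(1-\theta)$.
\end{lemma}

\begin{proof}
If $\|Re_\eta^*\|\leq c/(1-\theta)$ for all $\eta<\ga$, then the same bound holds for $\|Rb^*\|$, and hence for $\|Re_\ga^*\|$.
\end{proof}

\subsection{Countable compact spaces and trees}
Let $K$ be a countable compact metric space. Around each point, the balls of all but countably many radii are clopen. Hence the locally constant functions are dense in $C(K)$, by the Stone-Weierstrass theorem. Also, for every $t\in K$ we may fix clopen neighbourhoods
\[
U_1(t)\supset U_2(t)\supset\cdots\quad\text{of $t$, with }\operatorname{diam}U_p(t)\leq 1/p.
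\]
Given a finite clopen partition of $K$, for all sufficiently large $N$ each of the sets $U_N(t)$, $t\in K$, lies in a single piece.

If $\T$ is a tree as in Theorem \ref{B} and $s\in\T$, put $\T_s=\{t\in\T:s\leq t\}$. The usual topology of $\T$ is generated by these sets and their complements, and it makes $\T$ a countable compact metrizable space. The functions $\chi_{\T_s}$ span a unital algebra that separates points, so their span is dense in $C(\T)$.

\section{The spaces $\X$}\label{spaces}

In this section we define the space, prove the one upper estimate that we need, and show that the basis is shrinking. We fix $K$ and $\e$ as in Theorem \ref{A}, together with neighbourhoods $U_p(t)$ as above. Choose an integer $m_1\geq4$ such that $\theta=1/m_1$ satisfies $(1+\theta)/(1-\theta)\leq1+\e$, and put
\[
n_j=m_j^{m_j+3},\qquad m_{j+1}=n_j^2\qquad(j\in\N).
\]

\subsection{The definition}
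To each index $\ga\in\N$ we shall assign a \emph{weight} $w(\ga)\in\N$, a \emph{label} $\kappa(\ga)\in K$, an integer $\age(\ga)\geq0$ and a rational functional $d_\ga^*\in e_\ga^*+\ell_1^{\ga-1}$. In terms of these data, let
\[
E_p(t)=\big\langle d_\eta^*:\ \eta>p,\ \kappa(\eta)\in U_p(t)\big\rangle\qquad(p\in\N,\ t\in K).
\]
These spaces decrease as $p$ grows. We call $b^*$ \emph{admissible for} an index $\xi$ if
\begin{itemize}
\item[(a)] $b^*$ is rational, $\|b^*\|_1\leq1$ and $b^*\in E_\xi(\kappa(\xi))$, and
\item[(b)] in case $w(\xi)$ is odd, $b^*=e_\eta^*$ for some $\eta$ with $w(\eta)=2\xi$.
\end{itemize}
For $\xi<\ga$ and $b^*\in\ell_1^{\ga-1}$, admissibility depends only on the data of the indices smaller than $\ga$. So the following recursion makes sense.

\begin{definition}\label{def}
A \emph{request} is either a pair $(j,t)\in\N\times K$ or a pair $(\xi,b^*)$ with $\xi\in\N$ and $b^*\in c_{00}$ rational. There are countably many requests. Fix a sequence in which each of them occurs infinitely often, and define the data of $\ga=1,2,\ldots$ as follows.
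\begin{enumerate}
\item[(i)] If the $\ga$-th request is $(j,t)$ and $j\leq\ga$, put $w(\ga)=j$, $\kappa(\ga)=t$, $\age(\ga)=0$ and $d_\ga^*=e_\ga^*$. We call $\ga$ an \emph{initial} index.
\item[(ii)] Suppose that the $\ga$-th request is $(\xi,b^*)$, where $\xi<\ga$, $\age(\xi)<n_{w(\xi)}$, and $b^*\in\ell_1^{\ga-1}$ is admissible for $\xi$. Give $\ga$ the weight and the label of $\xi$, and put $\age(\ga)=\age(\xi)+1$ and
\[
d_\ga^*=e_\ga^*-e_\xi^*-\frac{1}{m_{w(\xi)}}b^*.
\]
We say that $\ga$ \emph{extends $\xi$ by $b^*$}.
\item[(iii)] In all other cases proceed as in (i), with $j=1$ and any $t\in K$.
\end{enumerate}
\end{definition}

Bookkeeping of this kind is also used in \cite{LS}. It ensures that there are arbitrarily large initial indices with any given weight and label. Likewise, if $\age(\xi)<n_{w(\xi)}$ and $b^*$ is admissible for $\xi$, then arbitrarily large indices extend $\xi$ by $b^*$. Note that $\|d_\ga^*\|_1\leq3$ for all $\ga$.

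Let $\ga$ have weight $j$, label $t$ and age $a$, so that $a\leq n_j$. Tracing the extensions back to an initial index, we see that $\ga$ determines a \emph{chain}
\[
\xi_0<\xi_1<\cdots<\xi_a=\ga,\qquad\text{with }\xi_0\geq j,
\]
and functionals $b_1^*,\ldots,b_a^*$, such that $\xi_r$ extends $\xi_{r-1}$ by $b_r^*$. Each $\xi_r$ has weight $j$, label $t$ and age $r$. Moreover
\begin{equation}\label{chain}
e_\ga^*=\sum_{r=0}^ad_{\xi_r}^*+\frac{1}{m_j}\sum_{r=1}^ab_r^*,
\qquad b_r^*\in\langle d_\eta^*:\xi_{r-1}<\eta<\xi_r\rangle .
\end{equation}

\begin{lemma}\label{cut}
Let $N\in\N$ and let $\ga$ have weight $j$ and label $t$. Then
\[
e_\ga^*=u^*+\frac{1}{m_j}b^*+v^*,
\]
where
\begin{enumerate}
\item[(i)] $u^*=0$, or $u^*=e_\xi^*$ for some $\xi\leq N$ of weight $j$ and label $t$,
\item[(ii)] $b^*\in\ell_1^{\ga-1}$ and $\|b^*\|_1\leq1$,
\item[(iii)] $v^*\in E_N(t)$ and $\|v^*\|_1\leq3$.
\end{enumerate}
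If the chain of $\ga$ starts after $N$, then $e_\ga^*\in E_N(t)$.
\end{lemma}

\begin{proof}
If $\ga\leq N$, take $u^*=e_\ga^*$ and $b^*=v^*=0$. If $\xi_0>N$, then all terms of \eqref{chain} lie in $E_N(t)$, and we take $v^*=e_\ga^*$ and $u^*=b^*=0$. Otherwise $\xi_{r-1}\leq N<\xi_r$ for some $r$, and we take
\[
u^*=e_{\xi_{r-1}}^*,\qquad b^*=b_r^*,\qquad v^*=\sum_{s\geq r}d_{\xi_s}^*+\frac1{m_j}\sum_{s>r}b_s^*.
\]
For $s>r$ we have $b_s^*\in E_{\xi_{s-1}}(t)\subset E_N(t)$, so $v^*\in E_N(t)$. The bound on its norm follows from $v^*=e_\ga^*-u^*-b^*/m_j$.
\end{proof}

In particular $P_N^*e_\ga^*=u^*+P_N^*b^*/m_j$, and Lemma \ref{absorb} gives
\[
\|P_N^*\|\leq\frac{1}{1-\theta}\leq\min\{2,1+\e\}.
\]
We define $\X$ to be the closed span of $(d_\ga)_\ga$ in $\ell_\infty$, and from now on we write $X=\X$. By Proposition \ref{triangular} it is a $\mathcal{L}_{\infty,1+\e}$-space.

\subsection{Flat vectors}
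For $x\in X$ and $i\in\N$ put $|x|_i=\sup\{|x(\ga)|:w(\ga)=i\}$, so that $\|x\|=\sup_i|x|_i$. In place of rapidly increasing sequences we use the sets of \emph{flat} vectors
\[
F_p=\big\{x\in X_{(p,\infty)}:\ \|x\|\leq1\text{ and }|x|_i\leq1/m_i\text{ for all }i\leq p\big\}.
\]
They are convex and symmetric, and they decrease as $p$ grows. The second part of the next lemma, a form of \cite[Proposition 5.11]{AH}, says that it is enough to test operators on these sets.

\begin{lemma}\label{flat}
\begin{enumerate}
\item[(i)] If $w(\ga)>p$, then $d_\ga\in2F_p$.
\item[(ii)] Let $\nu_1\geq\nu_2\geq\cdots$ be seminorms on $X$ such that $\sigma_p=\sup_{x\in F_p}\nu_p(x)$ tends to zero. Then
\[
\lim_q\ \sup\big\{\nu_q(x):x\in X_{(q,\infty)},\ \|x\|\leq1\big\}=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\in X_{[1,N]}$ vanishes at every index of weight $i$ in $[1,N]$. If we decompose $e_\ga^*$ by Lemma \ref{cut}, where $w(\ga)=i$, then $u^*(x)=v^*(x)=0$. Therefore
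\begin{equation}\label{missing}
|x|_i\leq\|x\|/m_i.
\end{equation}
Taking $x=d_\ga$ and $N=\ga$ we obtain (i), because $\ga\geq w(\ga)>p$.

For (ii), let $p\leq q$ and $x\in X_{(q,N]}$ with $\|x\|\leq1$. Put $A=\{\ga:w(\ga)\leq p\}$, $y=P_N(\chi_Ax)$ and $z=P_N(\chi_{\N\setminus A}x)$. Then $x=y+z$, and both $y$ and $z$ lie in $X_{(q,N]}$ and have norm at most $2$. By \eqref{missing}, $z\in2F_p$ and $|y|_i\leq2/m_i$ for $i>p$. For $i\leq p$ we have $|y|_i\leq2\leq2m_p/m_i$. Thus $y\in2m_pF_q$, and
\[
\nu_q(x)\leq2\sigma_p+2m_p\sigma_q.
\]
Let first $q$ and then $p$ tend to infinity.
\end{proof}

\subsection{The upper estimate}
For vectors $x_1,\ldots,x_n$ and an interval $J$ of $\{1,\ldots,n\}$ we write $x_J=\sum_{r\in J}x_r$. The following proposition says that the norm of a sum of $n_j$ blocks is controlled by the weights $i\geq j$. As in the estimates for the spaces of \cite{S} and \cite{AD}, the reason is that each use of a smaller weight gains a fixed factor and cuts the sum into few pieces.

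\begin{proposition}\label{upper}
Let $j\in\N$, $m=m_j$, $n=n_j$ and $\al\geq m^{-2}$. Let $q_0<\cdots<q_n$, and let $x_r\in X_{(q_{r-1},q_r]}$ with $\|x_r\|\leq1$ for $r=1,\ldots,n$. Assume that
\begin{equation}\label{high}
|x_J|_i\leq1+\al\,\#J\qquad\text{for all }i\geq j\text{ and all intervals }J.
\end{equation}
Then $x=\sum_{r=1}^nx_r$ satisfies
\[
\|x\|\leq2\al n\qquad\text{and}\qquad|x|_i\leq\frac{n}{m^2}+\frac{\al n}{m_i}\quad\text{for }i<j.
\]
\end{proposition}

\begin{proof}
Put $\al_l=\max\{\al,2^{-l}\}$. We show by induction on $l\geq0$ that
\begin{equation}\label{depth}
\|x_J\|\leq m^l+\al_l\,\#J\qquad\text{for all intervals }J.
\end{equation}
For $l=0$ this is the triangle inequality. Assume it for $l$, fix $J$, and let $\ga$ have weight $i<j$, chain $(\xi_s)_{s=0}^a$ and functionals $(b_s^*)_{s=1}^a$. For $1\leq s\leq a$ let $J_s$ be the interval of those $r\in J$ with $(q_{r-1},q_r]\subset(\xi_{s-1},\xi_s)$. By \eqref{chain}, $x_{J_s}(\ga)=b_s^*(x_{J_s})/m_i$. There are at most $a+1$ values of $r$ for which $(q_{r-1},q_r]$ contains some $\xi_s$, and for these $|x_r(\ga)|\leq1$. For every other $r\in J$ the interval $(q_{r-1},q_r]$ lies below $\xi_0$ or above $\xi_a$, so $x_r(\ga)=0$. Hence
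\[
|x_J(\ga)|\leq a+1+\frac{1}{m_i}\sum_{s=1}^a\|x_{J_s}\|\leq(2n_i+1)m^l+\frac{\al_l}{m_i}\#J.
\]
Since $2n_i+1\leq n_i^2\leq m$, we obtain
\begin{equation}\label{low}
|x_J|_i\leq m^{l+1}+\frac{\al_l}{m_i}\#J\qquad\text{for }i<j.
\end{equation}
Together with \eqref{high}, this gives \eqref{depth} for $l+1$.

Now take $l=m$. Then $\al_l=\al$, because $2^{-m}\leq m^{-2}$, and $m^{l+1}=n/m^2\leq\al n$. So \eqref{depth} and \eqref{low} give the two conclusions.
\end{proof}

\begin{definition}
A vector $y\in X$ is \emph{$j$-exact} if $\|y\|\leq1$, $|d_\ga^*(y)|\leq1/m_j$ for every $\ga$, and $|y|_i\leq1/m_{\min\{i,j\}}$ for every $i\neq j$.
\end{definition}

\begin{corollary}\label{exact}
Let $j\in\N$, $m=m_j$ and $n=n_j$. If $q_0<\cdots<q_n$ and $x_r\in F_{q_{r-1}}\cap X_{[1,q_r]}$ for $r=1,\ldots,n$, then $y=\frac{m}{2n}\sum_{r=1}^nx_r$ is $j$-exact.
\end{corollary}

\begin{proof}
Fix $i$. If $i\leq q_{r-1}$, then $|x_r|_i\leq1/m_i$. If $i>q_r$, then every chain of weight $i$ starts after $q_r$, and $|x_r|_i=0$ by \eqref{chain}. At most one $r$ falls under neither case, so
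\[
|x_J|_i\leq1+\#J/m_i\qquad\text{for all $i$ and all intervals $J$.}
\]
Proposition \ref{upper} with $\al=1/m$ gives $\|y\|\leq1$, and $|y|_i\leq\frac1{2m}+\frac1{2m_i}\leq\frac1{m_i}$ for $i<j$. For $i>j$ we have $m_i\geq n$, so the displayed inequality gives $|y|_i\leq m/n\leq1/m$. Finally, each $d_\ga^*$ is non-zero on at most one $x_r$, whence $|d_\ga^*(y)|\leq3m/(2n)\leq1/m$.
\end{proof}

\begin{proposition}\label{shrinking}
The basis $(d_\ga)_\ga$ is shrinking. Consequently it is weakly null, and $X^*$ is $(1+\e)$-isomorphic to $\ell_1$.
\end{proposition}

\begin{proof}
Let $x^*\in X^*$. By Lemma \ref{flat}(ii) with $\nu_p=|x^*|$, it suffices to show that $\sup_{F_p}|x^*|$ tends to zero. If not, there is $\de>0$ such that every $F_p$ contains a vector $x$ with $x^*(x)>\de$. Given $j$, choose $n_j$ such vectors successively, as in Corollary \ref{exact}. The resulting vector $y$ has $\|y\|\leq1$ and $x^*(y)>\de m_j/2$. This is impossible for large $j$. The remaining assertions follow from Proposition \ref{triangular}.
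\end{proof}

\section{Operators on the spaces $\X$}\label{operators}

Throughout this section $T$ is a bounded operator on $X$, $t$ is a point of $K$, and
\[
B_p=\{b^*\in E_p(t):\|b^*\|_1\leq1\}.
\]
Our aim is to show that, for large $p$, the adjoint of $T$ is close to a scalar on $B_p$. The obstruction to this is described by the following notion.

\begin{definition}
Let $p\in\N$ and $\de>0$. A \emph{$(p,\de)$-pair} is a pair $(x,b^*)$ such that $x\in X_{(p,\infty)}$, $\|x\|\leq1$, $b^*\in B_p$ is rational,
\[
b^*(x)=0\qquad\text{and}\qquad b^*(Tx)>\de.
\]
\end{definition}

Such a pair is also a $(p',\de)$-pair for every $p'\leq p$. By a gliding hump argument, pairs can be strung along a chain.

\begin{lemma}\label{string}
Let $\de>0$, let $\xi_0$ be an initial index of weight $j$ and label $t$, and put $m=m_j$, $n=n_j$. For each $\xi$ of weight $j$ and label $t$, let $\mathcal{A}_\xi$ be a set of $(\xi,\de)$-pairs whose functionals are admissible for $\xi$. Assume that each $\mathcal{A}_\xi$ contains a $(p,\de)$-pair for every $p$. Then there are a chain $\xi_0<\cdots<\xi_n$, with functionals $b_1^*,\ldots,b_n^*$, and vectors $x_r\in X_{(\xi_{r-1},\xi_r)}$ with $(x_r,b_r^*)\in\mathcal{A}_{\xi_{r-1}}$, such that $x=\sum_{r=1}^nx_r$ satisfies
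\[
x(\xi_n)=0\qquad\text{and}\qquad(Tx)(\xi_n)>\frac{\de n}{2m}.
\]
\end{lemma}

\begin{proof}
Suppose that $\xi_{r-1}$ has been chosen, where $r\leq n$. As the basis is shrinking, there is $(x_r,b_r^*)\in\mathcal{A}_{\xi_{r-1}}$ with $|(Tx_r)(\xi_{r-1})|<\de/(4m)$. Choose $\xi_r$ extending $\xi_{r-1}$ by $b_r^*$, and so large that $x_r\in X_{(\xi_{r-1},\xi_r)}$ and $\|(I-P_{\xi_r-1})Tx_r\|<\de/(4m)$.

When the chain is complete, \eqref{chain} gives $x_r(\xi_n)=b_r^*(x_r)/m=0$ and $P_{\xi_r-1}^*e_{\xi_n}^*=e_{\xi_{r-1}}^*+b_r^*/m$. Therefore
\[
(Tx_r)(\xi_n)=(Tx_r)(\xi_{r-1})+\frac{b_r^*(Tx_r)}{m}+\big((I-P_{\xi_r-1})Tx_r\big)(\xi_n)>\frac{\de}{2m}.
\]
It remains to sum over $r$.
\end{proof}

We apply the lemma twice, first with even weights and then with an odd one.

\begin{proposition}\label{nopairs}
There is no $\de>0$ such that for every $p$ there exists a $(p,\de)$-pair $(x,b^*)$ with $x\in F_p$.
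\end{proposition}

\begin{proof}
Assume that such a $\de$ exists.

\emph{Step 1: for every even $h$ and every $p$ there is a $(p,\de/4)$-pair $(y,e_\eta^*)$ such that $w(\eta)=h$ and $y$ is $h$-exact.}
Take an initial index $\xi_0>p$ of weight $h$ and label $t$. Let $\mathcal{A}_\xi$ consist of all $(\xi,\de)$-pairs $(x,b^*)$ with $x\in F_\xi$. Their functionals are admissible because $h$ is even, so Lemma \ref{string} applies. Put $\eta=\xi_{n_h}$ and $y=\frac{m_h}{2n_h}\sum_rx_r$. Then $y\in X_{(p,\infty)}$, $y(\eta)=0$ and $(Ty)(\eta)>\de/4$. The vector $y$ is $h$-exact by Corollary \ref{exact}, and $e_\eta^*\in B_p$ by the last assertion of Lemma \ref{cut}.

\emph{Step 2: a vector on which $T$ is large.}
Let $j$ be odd, $m=m_j$ and $n=n_j$, and take a new initial index $\xi_0$ of weight $j$ and label $t$. This time let $\mathcal{A}_\xi$ consist of all $(\xi,\de/4)$-pairs $(y,e_\eta^*)$ such that $w(\eta)=2\xi$ and $y$ is $2\xi$-exact. By Step 1, Lemma \ref{string} applies with $\de/4$ in place of $\de$. We get a chain $\xi_0<\cdots<\xi_n$ with functionals $e_{\eta_r}^*$, and $2\xi_{r-1}$-exact vectors $y_r\in X_{(\xi_{r-1},\xi_r)}$ with $y_r(\eta_r)=0$, such that $z=\sum_{r=1}^ny_r$ satisfies
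\begin{equation}\label{large}
\|Tz\|>\frac{\de n}{8m}.
\end{equation}

\emph{Step 3: the vector $z$ is small.}
We check \eqref{high} for $(y_r)_r$ with $\al=m^{-2}$. The numbers $2\xi_{r-1}$ are distinct and greater than $j$. So if $i>j$, then $|y_r|_i\leq1/m_{j+1}\leq\al$ for all but at most one $r$, and \eqref{high} holds.

For $i=j$, let $\ga$ be any index of weight $j$, with chain $(\xi'_s)_{s=0}^a$. As $j$ is odd, its functionals have the form $e_{\eta'_s}^*$ with $w(\eta'_s)=2\xi'_{s-1}>j$. By \eqref{chain},
\[
y_J(\ga)=\sum_{s=0}^ad_{\xi'_s}^*(y_J)+\frac1m\sum_{s=1}^a\sum_{r\in J}y_r(\eta'_s).
\]
Each $d_{\xi'_s}^*$ is non-zero on at most one $y_r$, so $|d_{\xi'_s}^*(y_J)|\leq1/m_{j+1}$ by exactness. If $\xi'_{s-1}\neq\xi_{r-1}$, exactness also gives $|y_r(\eta'_s)|\leq1/m_{j+1}$.

Consider the remaining terms, those with $\xi'_{s-1}=\xi_{r-1}$. Comparing ages, we see that $s=r$. If there are such terms, let $r_0$ be the largest $r$ that occurs. An index determines its chain and its functionals, so $\xi'_{r_0-1}=\xi_{r_0-1}$ implies $\eta'_r=\eta_r$ for $r<r_0$. Hence $y_r(\eta'_r)=0$ for $r<r_0$. Only the term with $r=s=r_0$ is left, and it has modulus at most $1$. Since $m_{j+1}=n^2$,
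\[
|y_J(\ga)|\leq\frac{n+1}{m_{j+1}}+\frac1m\Big(\frac{n^2}{m_{j+1}}+1\Big)=\frac{n+1}{n^2}+\frac2m\leq1.
\]

Proposition \ref{upper} now gives $\|z\|\leq2n/m^2$. By \eqref{large}, $\|T\|>\de m_j/16$. This cannot hold for every odd $j$.
\end{proof}

\begin{theorem}\label{local}
For every $T\in\mathcal{L}(X)$ and $t\in K$ there is $\la\in\R$ such that
\[
\lim_p\ \sup\big\{\|b^*\circ(T-\la I)\|_{X^*}:\ b^*\in E_p(t),\ \|b^*\|_1\leq1\big\}=0.
\]
\end{theorem}

\begin{proof}
Choose initial indices $\rho_k$ of label $t$ with $w(\rho_k)\to\infty$, such that the bounded sequence $d_{\rho_k}^*(Td_{\rho_k})$ converges. Let $\la$ be its limit. Replacing $T$ by $T-\la I$, we may assume that $\la=0$. Put $\nu_p(x)=\sup\{|b^*(Tx)|:b^*\in B_p\}$.

We claim that $\sup_{F_p}\nu_p$ tends to zero. If not, there is $\de>0$ such that for every $p$ we can find $x\in F_p$ and $b^*\in B_p$ with $b^*(Tx)>6\de$. As the functionals $d_\eta^*$ are rational, we may take $b^*$ rational. Fix $p$, $x$ and $b^*$, and for $\rho=\rho_k$ put
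\[
\tilde x=\tfrac13\big(x-b^*(x)d_\rho\big),\qquad\tilde b^*=\tfrac12\big(b^*+d_\rho^*\big).
\]
Let $k$ be large. Then $\tilde x\in F_p$ by Lemma \ref{flat}(i), and $\tilde b^*\in B_p$ because $d_\rho^*=e_\rho^*$. Also $b^*(d_\rho)=d_\rho^*(x)=0$, so $\tilde b^*(\tilde x)=0$. Finally,
\[
6\,\tilde b^*(T\tilde x)=b^*(Tx)+d_\rho^*(Tx)-b^*(x)\big(b^*(Td_\rho)+d_\rho^*(Td_\rho)\big).
\]
The right hand side tends to $b^*(Tx)$ as $k\to\infty$, since $\la=0$ and $(d_\ga)_\ga$ is a seminormalized weakly null basis. So for large $k$, $(\tilde x,\tilde b^*)$ is a $(p,\de)$-pair with $\tilde x\in F_p$. As $p$ was arbitrary, this contradicts Proposition \ref{nopairs}, and the claim follows.

Let $\tau>0$. By Lemma \ref{flat}(ii) there is $q$ such that $\nu_q(x)\leq\tau\|x\|$ on $X_{(q,\infty)}$, and hence on its closure $(I-P_q)X$. If $p\geq q$ and $b^*\in B_p$, then $b^*=b^*\circ(I-P_p)$, and so
\[
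\|b^*\circ T\|\leq\|b^*\circ TP_q\|+\|b^*\circ T(I-P_q)\|\leq\|(I-P_p)TP_q\|+3\tau.
\]
The first term on the right tends to zero as $p\to\infty$, because $TP_q$ has finite rank.
\end{proof}

\section{The Calkin algebras of the spaces $\X$}\label{calkin}

For a locally constant function $f$ on $K$ consider the diagonal map
\[
D_fd_\ga=f(\kappa(\ga))d_\ga\qquad(\ga\in\N).
\]
We use Lemma \ref{cut} to show that these maps are bounded and that their classes are dense in $\Cal(X)$. To get the constant $1+\e$ we alter $D_f$ so that it acts coordinatewise on an initial segment of $\N$. The corresponding finite rank correction for direct sums appears in \cite{MPZ}.

\begin{proposition}\label{diagonal}
For every locally constant $f$, the map $D_f$ extends to a bounded operator on $X$, and its class in $\Cal(X)$ satisfies
\[
\|f\|_\infty\leq\|[D_f]\|\leq(1+\e)\|f\|_\infty.
\]
\end{proposition}

\begin{proof}
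Choose $N$ such that $f$ is constant on every $U_N(t)$. The functionals $e_\ga^*$, $\ga\leq N$, and $d_\ga^*$, $\ga>N$, form an algebraic basis of $c_{00}$. Define $S^*$ on $c_{00}$ by
\[
S^*e_\ga^*=f(\kappa(\ga))e_\ga^*\quad(\ga\leq N),\qquad S^*d_\ga^*=f(\kappa(\ga))d_\ga^*\quad(\ga>N).
\]
Let $\ga$ have weight $j$ and label $t$, and decompose $e_\ga^*$ by Lemma \ref{cut}. The map $S^*$ multiplies both $u^*$ and $v^*$ by $f(t)$, so
\begin{equation}\label{eigen}
S^*e_\ga^*=f(t)\Big(e_\ga^*-\frac{1}{m_j}b^*\Big)+\frac{1}{m_j}S^*b^*.
\end{equation}
Lemma \ref{absorb} with $c=(1+\theta)\|f\|_\infty$ gives $\|S^*\|\leq(1+\e)\|f\|_\infty$.

Since $S^*$ commutes with $P_N^*$, its adjoint on $\ell_\infty$ leaves $X_{[1,N]}$ invariant. This adjoint also sends $d_\ga$ to $f(\kappa(\ga))d_\ga$ for $\ga>N$. It therefore restricts to an operator $S_f$ on $X$, and $D_f=S_f+(D_f-S_f)P_N$ is a finite rank perturbation of $S_f$. This proves that $D_f$ is bounded and gives the upper estimate.

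For the lower estimate let $C$ be compact and $t\in K$. Infinitely many $\ga$ have label $t$, and for these $\|(D_f+C)d_\ga\|\geq|f(t)|\|d_\ga\|-\|Cd_\ga\|$. As $\|d_\ga\|\geq1$ and $\|Cd_\ga\|\to0$, we get $\|D_f+C\|\geq|f(t)|$.
\end{proof}

\begin{proposition}\label{dense}
The classes $[D_f]$, with $f$ locally constant, are dense in $\Cal(X)$.
\end{proposition}

\begin{proof}
Let $T\in\mathcal{L}(X)$ and $\tau>0$. By Theorem \ref{local} and compactness, $K$ is covered by finitely many sets $U_{p_l}(t_l)$ for which there are scalars $\la_l$ with
\[
\|v^*\circ(T-\la_lI)\|\leq\tau\|v^*\|_1\qquad\text{for all }v^*\in E_{p_l}(t_l).
\]
Take a clopen partition $(V_l)_l$ of $K$ with $V_l\subset U_{p_l}(t_l)$, and let $f=\sum_l\la_l\chi_{V_l}$. Choose $N\geq\max_lp_l$ such that each $U_N(t)$ lies in a single $V_l$. Put
\[
A=(I-P_N)(T-D_f),
\]
and define $R:c_{00}\to X^*$ by $Rb^*=b^*\circ A$.

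Let $\ga$ have label $t\in V_l$, and decompose $e_\ga^*$ by Lemma \ref{cut}. We have $Ru^*=0$, because $u^*\in\ell_1^N$. Since $U_N(t)\subset V_l$, we have $v^*\circ D_f=\la_lv^*$ and $v^*\in E_{p_l}(t_l)$. Thus $Rv^*=v^*\circ(T-\la_lI)$ has norm at most $3\tau$, and
\[
\|Re_\ga^*\|\leq3\tau+\theta\|Rb^*\|.
\]
By Lemma \ref{absorb}, $\|A\|=\sup_\ga\|Re_\ga^*\|\leq4\tau$. As $P_N$ has finite rank, $\|[T]-[D_f]\|\leq4\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We saw in Section \ref{spaces} that $X=\X$ is a $\mathcal{L}_{\infty,1+\e}$-space with dual $(1+\e)$-isomorphic to $\ell_1$. The map $f\mapsto[D_f]$ is a unital homomorphism on the algebra of locally constant functions. By Proposition \ref{diagonal} it extends to a homomorphism $\Psi:C(K)\to\Cal(X)$ with
\[
\|f\|_\infty\leq\|\Psi f\|\leq(1+\e)\|f\|_\infty.
\]
Its range is closed, and it is dense by Proposition \ref{dense}. So $\Psi$ is bijective, and $\Phi=\Psi^{-1}$ has the required properties.
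\end{proof}

\section{Consequences}\label{consequences}

It remains to find the norm-one projections when $K$ is a tree. They are among the operators $S_f$ already constructed. The reason is that the indices with labels in $\T_s$ form a self-determined set, in the sense of Argyros and Motakis \cite{AM}.

\begin{proof}[Proof of Theorem \ref{B}]
Carry out the construction for $K=\T$, choosing the neighbourhoods so that $U_p(t)\subset\T_t$ for all $p$ and $t$. Fix $s\in\T$ and put $f=\chi_{\T_s}$. Let $N$, $S^*$ and $S_f$ be as in the proof of Proposition \ref{diagonal}, and define $I_s=S_f$. As $f$ takes only the values $0$ and $1$, $I_s$ is a projection. Also $\Phi([I_s])=\chi_{\T_s}$, so $I_s\neq0$. These functions span a dense subspace of $C(\T)$, and hence $\langle I_s:s\in\T\rangle+\mathcal{K}(X)$ is dense in $\mathcal{L}(X)$.

To see that $\|I_s\|\leq1$, let $\Gamma=\{\ga:\kappa(\ga)\in\T_s\}$. If $t\in\T_s$, then $U_p(t)\subset\T_s$ for all $p$. So \eqref{chain} shows that
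\[
e_\ga^*\in\langle d_\eta^*:\eta\in\Gamma,\ \eta\leq\ga\rangle\qquad\text{for }\ga\in\Gamma.
\]
Counting dimensions, the families $(e_\ga^*)$ and $(d_\ga^*)$ indexed by $\Gamma\cap[1,N]$ have the same span. It follows that $S^*$ fixes $d_\ga^*$ for every $\ga\in\Gamma$, and therefore also $e_\ga^*$ for every $\ga\in\Gamma$. For $\ga\notin\Gamma$, formula \eqref{eigen} reads $S^*e_\ga^*=S^*b^*/m_j$, with $b^*$ in the unit ball of $\ell_1^{\ga-1}$. By induction $\|S^*e_\ga^*\|_1\leq1$ for all $\ga$, and so $\|I_s\|=1$.
\end{proof}

When $K$ is a point, Theorem \ref{A} is the solution of the scalar-plus-compact problem.

\begin{corollary}[Argyros and Haydon \cite{AH}]
There is a $\mathcal{L}_\infty$-space, with dual isomorphic to $\ell_1$, on which every bounded operator is a compact perturbation of a multiple of the identity.
\end{corollary}

\begin{remark}
The space of \cite{AH} is also hereditarily indecomposable, and those of \cite{MPZ} are saturated with such spaces. These properties are not part of Theorems \ref{A} and \ref{B}, and we make no claim about them for $\X$. The countability of $K$ was used to provide clopen neighbourhoods and to let every point occur as a label. For uncountable compact metric spaces we refer to \cite{M}.
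\end{remark}

\end{document}
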